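\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fp}{\operatorname*{f.p.}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dN}{\triangle N}
\newcommand{\zsum}{\sideset{}{^\zeta}\sum}
\begin{document}
\title{\sc The Krein-Friedel formula and the density of states
in Coulomb and Aharonov-Bohm potentials with anisotropic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
{\large\sc abstract}
\end{center}
The Krein-Friedel formula is proved in any dimension $d\geq2$ for potentials
that contain a Coulomb term, an Aharonov-Bohm term (if $d=2$), and anisotropic
nonintegrable tails $r^{-\rho}$, $1<\rho\leq d$. No symmetry is assumed.
The finite part of the change of the integrated density of states equals the
phase of a zeta-regularized determinant of the S matrix, divided by $2\pi$,
plus an anomaly. The anomaly depends only on the tails. It is calculated in two
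dimensions and, for integer exponents, in three. As an application, the
density of states of a charged flux tube is found in terms of elementary
functions. A repulsive charge spreads out the zero-energy peak of the neutral
tube, whereas an attractive charge doubles the number of states that the flux
removes below the threshold.

\vspace*{0.3cm}
{\footnotesize\noindent PACS numbers: 03.65.Nk, 03.65.Db, 03.65.Vf}

\section{Introduction}
This letter deals with the density of states (DOS) of a nonrelativistic
particle when the potentials decay too slowly for the sum over phase shifts to
converge. We set $\hbar=2m=1$, $E=k^2$, $r=|x|$, and $\hat x=x/r$.
The Hamiltonian in $d\geq2$ dimensions is $(-i\nabla+{\bf A})^2+V$, where at
large distances
\begin{equation}
{\bf A}=\frac{\alpha}{r}\,{\bf e}_\varphi
+\sum_\rho\frac{{\bf a}_\rho(\hat x)}{r^\rho},\qquad
V=\frac{\gamma}{r}+\sum_\rho\frac{v_\rho(\hat x)}{r^\rho}.
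\label{tails}
\end{equation}
The sums run over a finite set of real exponents $1<\rho\leq d$, and
${\bf a}_\rho$, $v_\rho$ are arbitrary smooth real functions on the unit
sphere. The Aharonov-Bohm (AB) term is present only for $d=2$. Below, $\eta$ is
the fractional part of the flux $\alpha$, $\beta=\gamma/2k$ is the Sommerfeld
parameter, and $\bar v_\rho$ is the angular mean of $v_\rho$. The interior of the
scatterer is subject only to the trace condition (\ref{interior}).
The main results are the following:
\begin{itemize}
\item the change $\dN(E)$ of the integrated DOS, defined as a finite part in
space, obeys the Krein-Friedel formula
\begin{equation}
\dN(E)=\frac{1}{2\pi i}\ln{\det}_\zeta S(E)+{\cal A}(k)\pmod 1,
\label{main}
\end{equation}
where the {\em anomaly} ${\cal A}$ is a finite sum of terms
$k^p(c_p+c_p'\ln k)$ determined by (\ref{tails}) alone;
\item in two dimensions
\begin{equation}
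{\cal A}=\frac{\alpha^2+\beta^2}{2}-\frac{\bar v_2}{2}\ln\frac k2,
\label{an2}
\end{equation}
and in three dimensions, if only the exponents $\rho=2,3$ occur,
\begin{equation}
{\cal A}=\frac{\beta}{6\pi}
+\frac1\pi\Big(\frac{\beta^3}{3}-k\bar v_3\Big)(\ln2k-1)
+\frac{\beta\bar v_2}{\pi}\ln2k;
\label{an3}
\end{equation}
\item the DOS of a flux tube carrying a Coulomb charge is an elementary
function of the energy and the flux [Eq.\ (\ref{dos})].
\end{itemize}

For potentials that are $O(r^{-d-\epsilon})$, Eq.\ (\ref{main}) with
${\cal A}=0$ is the theorem of Birman and Krein \cite{BK,Y07}.
Moroz \cite{M} found that for a single flux tube the sum over phase shifts,
regularized by zeta functions, gives $\dN=-\eta(1-\eta)/2$, in agreement with
Comtet, Georgelin, and Ouvry \cite{CGO}. He singled out the Coulomb potential
as the case to which the formula ought to be extended.

Two ways around the divergence have been developed. The first compares the
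Hamiltonian with the pure Coulomb one \cite{Y72,Kv}. It requires a rapidly
decreasing remainder and leaves aside the DOS of the Coulomb field itself.
The second subtracts the first Born terms from the trace \cite{Ko,Bo,Y07}.
These terms depend on the potential everywhere, so that the resulting formula
involves more than the S matrix and the tails. In (\ref{main}) only the
divergences are removed, and the interior enters only through $S$.

The closest result known to us is that of Guillarmou \cite{G} for
even-dimensional asymptotically hyperbolic manifolds. We owe to it the idea of
matching a finite part in space with a Kontsevich-Vishik regularization
\cite{KV} at infinity. A spatially regularized trace was used on asymptotically
Euclidean manifolds by Christiansen \cite{C}, and the zeta function of a
Coulomb field in a ball was recently studied by Bordag and Pirozhenko
\cite{BP}. The tools used below are the approximate eigenfunctions of Isozaki
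and Kitada \cite{IK,RY} and the comparison of regularized traces by residues
\cite{KV,PS}.

\section{The Hamiltonian, the S matrix, and scattering phase shifts}
Let $H_0=-\nabla^2$, and let $H_1=(-i\nabla+{\bf A})^2+V$ have smooth real
potentials given by (\ref{tails}) for $r\geq1$. We consider any self-adjoint
$H$ in $L^2({\mathbb R}^d)$, bounded from below, such that
\begin{equation}
(H+c)^{-m}-(H_1+c)^{-m}\quad\mbox{is trace class}
\label{interior}
\end{equation}
for some $m>0$ and large $c$. For $d\leq3$ the resolvent identity shows that
this allows Coulomb singularities and a bounded remainder $O(r^{-d-\epsilon})$
in $V$. For $d=2$ it also allows finitely many flux tubes of zero radius with
any self-adjoint boundary conditions. To see this, decouple a large disc by a
Dirichlet condition, take $m=2$, and note that the boundary conditions change
the resolvent by an operator of finite rank.

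We recall the stationary theory for $H_1$ \cite{IK,RY,Mel}. For $E>0$ and a
smooth function $g$ on the sphere there is a unique solution $P_-g$ of
$(H_1-E)u=0$ which behaves, in the mean square sense, as
\begin{equation}
P_-g\simeq\frac{e^{-i\theta}g(-\hat x)+e^{i\theta}(Sg)(\hat x)}
{(4\pi k)^{1/2}\,r^{(d-1)/2}},\qquad
\theta=kr-\beta\ln2kr-\frac{(d-1)\pi}{4}.
\label{asym}
\end{equation}
This defines the unitary matrix $S$. With $P_+=P_-S^{-1}$, the spectral
density is $\delta(H_1-E)=P_\mp P_\mp^*$. The S matrix of $H$ is given by the
chain rule: it is that of $H_1$ multiplied by the S matrix of the pair
$(H,H_1)$.

If only the AB and Coulomb terms are kept, and are continued to the origin with
the regular boundary condition, then $S=S_C=e^{2i\delta^C_l}$ with
\begin{equation}
\delta^C_l=\frac\pi2(|l|-|l+\alpha|)
+\arg\Gamma\big(\nu_l+\tfrac12+i\beta\big),\qquad
\nu_l=|l+\alpha|+\frac{d-2}{2}.
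\label{coul}
\end{equation}
Here $l$ is the orbital angular momentum, and the argument is continued from
$\beta=0$. Smoothing the potentials radially in $r<1$ changes these phase shifts
by $O(|l|^{-\infty})$, because of the centrifugal barrier.

\subsection{Matrix elements on the energy shell}
A function will be called polyhomogeneous if it has an expansion in homogeneous
terms of decreasing degrees that can be differentiated termwise. All
pseudodifferential operators ($\Psi$DO's) on the sphere will have such symbols.

In the cones $\pm\hat x\cdot\omega<7/8$, $|\omega|=1$, the Schr\"odinger equation
has approximate solutions $e^{ikx\cdot\omega+i\Phi_\mp}b_\mp$, where
\begin{equation}
\omega\cdot\nabla\Phi_\mp=-\omega\cdot{\bf A}-\frac{V}{2k},\qquad
2ik\,\omega\cdot\nabla b_\mp=(-i\nabla+\nabla\Phi_\mp+{\bf A})^2b_\mp .
\label{wkb}
\end{equation}
These equations are integrated along straight lines, starting from
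$x\cdot\omega=\mp\infty$, where $\Phi_\mp\mp\beta\ln2kr\to0$ and $b_\mp\to1$.
The phase $\Phi_\mp$ equals $\pm\beta\ln k(r\mp x\cdot\omega)$ plus homogeneous
terms of degrees $0$ and $1-\rho$. The operator on the right of the second
equation lowers the degree by at least two. Iteration therefore gives a
polyhomogeneous $b_\mp=1+O(1/r)$ that solves it up to $O(r^{-\infty})$.

Cut these solutions off smoothly in $3/4<\pm\hat x\cdot\omega<7/8$ and multiply
them by $c_k$, where $c_k^2=k^{d-2}/[2(2\pi)^d]$. If $J_\mp$ are the operators with
the resulting kernels, then \cite{IK,RY}
\begin{equation}
P_\mp=J_\mp-(H_1-E\mp i0)^{-1}(H_1-E)J_\mp .
\label{ik}
\end{equation}

We shall use the microlocal resolvent estimates \cite{IK,J,RY}. Let $G_-$ and
$G_+$ be $\Psi$DO's in ${\mathbb R}^d$ whose symbols grow polynomially in $x$, gain
$1/r$ under each $x$ derivative, and have compact support in $\xi\neq0$. Suppose
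that they are supported in $\hat x\cdot\hat\xi<\sigma_-$ and
$\hat x\cdot\hat\xi>\sigma_+$, respectively, with $-1<\sigma_-<\sigma_+<1$. Then
$G_-(H_1-E-i0)^{-1}$ preserves the Schwartz space, and $G_-(H_1-E-i0)^{-1}G_+$
has a Schwartz kernel. The same holds for $(H_1-E+i0)^{-1}$ with $G_-$ and $G_+$
interchanged.

The kernel of $(H_1-E)J_\mp$ decays rapidly except where
$\pm\hat x\cdot\omega\geq3/4$. Hence (\ref{ik}) has two consequences. First,
$P_\mp^*$ maps Schwartz functions to smooth functions. Second, if the symbol of
$G$ is supported in $\pm\hat x\cdot\hat\xi<2/3$, then the kernels of
$G(P_\mp-J_\mp)$ and $G^*(P_\mp-J_\mp)$ are Schwartz in $x$ and smooth in
$\omega$. So is that of $GP_\mp$ if the symbol vanishes near the shell $|\xi|=k$,
by ellipticity. Thus, next to such a $G$, each $P_\mp$ may be replaced by
$J_\mp$ at the cost of a smoothing operator on the sphere.

If $G$ has a polyhomogeneous symbol, a product $J^*GJ$ has the kernel
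\begin{equation}
c_k^2\int e^{ikx\cdot(\omega'-\omega)}h(x,\omega,\omega')\,dx .
\label{kernel}
\end{equation}
The amplitude $h$ is polyhomogeneous in $x$, since the logarithms in the two
phases either cancel or combine into a factor of degree $2i\beta$. For
$\omega\neq\omega'$ the kernel is smooth, by integration by parts. Near the
diagonal put $x=\sigma n+y$, where $n$ is the unit vector along $\omega+\omega'$
and $y\perp n$. The exponential does not depend on $\sigma$. Integration over
$\sigma$ raises each degree by one. It converges if $h$ has order below $-1$, or
if $h$ is supported in $|\sigma|\leq C(1+|y|)$. What remains is a $\Psi$DO on the
sphere, with covector $ky$ up to sign, whose principal symbol is
\begin{equation}
\frac{1}{4\pi k}\int h(\sigma\omega+y,\omega,\omega)\,d\sigma .
\label{xray}
\end{equation}
Each homogeneous term of the symbol is obtained from (\ref{tails}) by finitely
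many differentiations and integrations. Apart from the phase factors, it
depends on $k$ through a finite sum of powers.

Choose operators $Q_\pm$ with symbols supported in
$\pm\hat x\cdot\hat\xi>-1/2$. Near the shell, and for $r\geq1$, let these symbols
depend only on $\hat x\cdot\hat\xi$ and add up to one. The operator $Q_+$ keeps
only the outgoing wave in (\ref{asym}), so that Green's formula gives
\begin{equation}
S=2\pi i\,P_+^*[H_1,Q_+]P_- .
\end{equation}
On the shell the commutator is supported in $|\hat x\cdot\hat\xi|\leq1/2$, and
$i[H_1,Q_+]$ has the leading symbol $2\xi\cdot\nabla_xQ_+$. By (\ref{xray}), $S$
is a $\Psi$DO with principal symbol $e^{i(\Phi_--\Phi_+)}$. The tails with
$\rho>1$ contribute only terms of negative degree to this phase. Therefore
\begin{equation}
S=S_C(1+X),
\label{X}
\end{equation}
where $X$ is a $\Psi$DO of order at most $1-\rho_0<0$, $\rho_0$ being the smallest
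exponent. The phase factors cancel in the symbol of $X$. For a general $H$, a
trace class operator is added to $X$.

\section{The Krein-Friedel formula and the DOS}
Let $w$ be a smooth positive radial function equal to $r$ for $r\geq1$. Let $f$
be a smoothed Fermi step, that is, a smooth function of compact support which
is constant from below the spectrum up to some positive energy. We define $\dN$
on $E>0$ by
\begin{equation}
\fp_{z=0}\,\Tr\big[w^{-z}\big(f(H)-f(H_0)\big)\big]
=-\int_0^\infty f'(E)\,\dN(E)\,dE .
\label{defN}
\end{equation}
The trace is continued from large $z$, and f.p.\ denotes the constant term as
$z\downarrow0$. Equivalently, one takes the trace over the ball $r<R$ and
discards the growing powers of $R$ and the term in $\ln R$. Bound states and any
contribution at $E=0$ are counted in $\dN$.

On the sphere, let $\Lambda$ be the operator with eigenvalues
$\lambda=|l|+(d-2)/2$, the zero eigenvalue for $d=2$ being replaced by $1$. Put
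\[
\Tr_\zeta G=\fp_{s=0}\,\Tr(G\Lambda^{-s}),
\]
and let $\sum^\zeta$ be the corresponding sum over partial waves, with
multiplicities. For $n$ so large that $X^n$ is trace class, define
\begin{equation}
\ln{\det}_\zeta S=2i\zsum_l\delta_l^C
+\sum_{j=1}^{n-1}\frac{(-1)^{j-1}}{j}\Tr_\zeta X^j+\ln{\det}_n(1+X),
\label{det}
\end{equation}
where $\det_n$ is the usual regularized determinant \cite{Si}. This does not
depend on $n$. For a central field it equals $2i\sum^\zeta\delta_l$ modulo
$2\pi i$.

The statement to be proved is this.
{\em For every $H$ satisfying (\ref{interior}) there is a locally integrable
$\dN$ obeying (\ref{defN}), and (\ref{main}) holds for almost all $E>0$. For
$H=H_1$ it holds for all $E>0$ and without the integer ambiguity, provided that
the logarithm is continued in the coupling constant. The anomaly vanishes if
$\alpha=\gamma=0$ and no sum of the exponents $\rho$, repetitions allowed, is an
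integer.}

We first dispose of the interior. By the Birman-Krein theorem
\cite[Sec.\ 2]{Y07}, condition (\ref{interior}) implies that $f(H)-f(H_1)$ is
trace class. It also implies that replacing $H_1$ by $H$ multiplies $S$ by
$1+Z$, with $Z$ trace class, and increases $\dN$ by $(2\pi i)^{-1}\ln\det(1+Z)$
modulo $1$. On the other hand,
\[
{\det}_\zeta[S(1+\tau Z)]={\det}_\zeta S\,\det(1+\tau Z).
\]
Indeed, both sides are entire in $\tau$ and agree at $\tau=0$. Differentiation of
(\ref{det}) produces only ordinary cyclic traces, so that both have the
logarithmic derivative $\Tr[(1+\tau Z)^{-1}Z]$. It is thus enough to treat
$H_1$.

We join $H_0$ to $H_1$ in two stages, the potentials being linear in
$t\in[0,1]$ in each. In stage I the AB and Coulomb terms are switched on, with a
smooth radial cutoff that removes them near the origin. In stage II everything
else is added. Write $H$ for the current Hamiltonian, use a dot for
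$\partial_t$, and put
\begin{equation}
W=\dot H,\qquad W_z=\tfrac12(w^{-z}W+Ww^{-z}),\qquad T(z)=P_-^*W_zP_- .
\end{equation}
The estimates of Sec.\ 2 are uniform in $t$ and locally uniform in $k>0$.
Finite parts may therefore be interchanged with integrals over $t$ and $E$.

\subsection{Variation of the DOS}
The Helffer-Sj\"ostrand formula \cite{DS} represents $f(H)$ as an integral
$I[{\cal R}]$ of the resolvent ${\cal R}=(\varepsilon-H)^{-1}$ over complex
$\varepsilon$. Then $\partial_tf(H)=I[{\cal R}W{\cal R}]$ and
$f'(H)=I[{\cal R}^2]$. Since $[{\cal R},W]={\cal R}[H,W]{\cal R}$,
\[
\partial_tf(H)=\tfrac12\big(Wf'(H)+f'(H)W\big)-\tfrac12[H,[H,Y]],\qquad
Y=I[{\cal R}^2W{\cal R}^2].
\]
Hence, for large $z$,
\begin{equation}
\partial_t\Tr[w^{-z}f(H)]=\int_0^\infty f'(E)\Tr T(z)\,dE
-\tfrac12\Tr\big([H,[H,w^{-z}]]\,Y\big).
\label{var}
\end{equation}

By the functional calculus \cite{DS}, $Y$ has a polyhomogeneous symbol with
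leading term $Wf'''(\xi^2)/6$. Each of its terms is a finite sum of derivatives
of $f$ at $\xi^2$, multiplied by polynomials in $\xi$ and homogeneous functions of
$x$. The double commutator is proportional to $z$, has order $-2-z$ in $x$, and
has the leading symbol $-4(\xi\cdot\nabla)^2w^{-z}$.

At $z=0$, therefore, only the part of degree $-d-z$ survives in the last term
of (\ref{var}), its integral having a simple pole. After integration by parts in
$E$ this term takes the form $-\int f'{\cal D}\,dE$, where ${\cal D}(k)$ is a
finite sum of powers of $k$. Thus
\begin{equation}
\partial_t\dN=-\fp_{z=0}\,\Tr T(z)+{\cal D}.
\label{dotN}
\end{equation}
Note that ${\cal D}=0$ if $W=O(r^{-\mu})$ with $\mu+2>d$.

\subsection{From the spatial cutoff to the zeta function}
Inserting $Q_-+Q_+$ in $T(z)$ and using $P_-=P_+S$, we obtain
\begin{equation}
T(z)=J_-^*W_zQ_-J_-+S^*J_+^*W_zQ_+J_+S
\label{split}
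\end{equation}
up to a smoothing operator holomorphic in $z$. By Sec.\ 2.1, $T(z)$ is a
holomorphic family of $\Psi$DO's for $\operatorname{Re}z>0$. Its homogeneous terms
have degrees $m_j-z$ with real $m_j$.

In stage II the integrals over $\sigma$ converge for
$\operatorname{Re}z>1-\rho_0$. In stage I the amplitude contains a term of degree
$-1-z$, whose integral diverges at $z=0$ at the two ends of the line. Subtracting
its leading behaviour there, which is a multiple of $|\sigma|^{-1-z}$, shows that
$zT(z)$ is a holomorphic family for $\operatorname{Re}z>-1$. The residue of $T(z)$
at $z=0$ can be read from (\ref{asym}): it is $\beta/\pi$ times the identity. In
both stages let $T_0$ be the finite part of $T(z)$ at $z=0$.

The trace of a holomorphic family of $\Psi$DO's continues meromorphically
\cite{KV,PS}. A pole occurs only when a homogeneous term of the symbol has
degree $1-d$. It is simple, and it is governed by the Wodzicki residue
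$\res G$, which is $(2\pi)^{1-d}$ times the integral of that term over the unit
cosphere bundle. Near $z=s=0$ this gives
\begin{equation}
\Tr[T(z)\Lambda^{-s}]=\frac{\kappa(z)}{z+s}+\frac{F(z,s)}{z},\qquad
\kappa(z)=\res[T(z)\Lambda^z],
\label{two}
\end{equation}
with $F$ holomorphic. Since $\res1=0$, the function $\kappa$ is regular at $z=0$.

If $s$ is set to zero first, the finite part of (\ref{two}) in $z$ is
$\kappa'(0)+\partial_zF(0,0)$. If the finite part in $z$ is taken first, one finds
$\Tr(T_0\Lambda^{-s})=\kappa(0)/s+\partial_zF(0,s)$. Comparison yields
\begin{equation}
\fp_{z=0}\,\Tr T(z)=\Tr_\zeta T_0+\kappa'(0).
\label{key}
\end{equation}
This is the identity which exchanges the two regularizations.

The phase factors cancel in the symbol of (\ref{split}), and a term of degree
$m_j-z$ in $y$ acquires the factor $k^{z-m_j}$ when expressed through $ky$. Hence
$\kappa(z)$ is a finite sum $\sum_pC_p(z)k^{z+p}$. The powers are linearly
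independent, so each $C_p$ is regular at $z=0$. It follows that $\kappa'(0)$ has
the form claimed for ${\cal A}$.

\subsection{Variation of the determinant}
In stage I let $u_l$ be the real radial solution with unit amplitude at
infinity. Then $T(z)$ is diagonal, with eigenvalues
\begin{equation}
\tau_l(z)=\frac{1}{\pi k}\int_0^\infty u_l^2\,Ww^{-z}\,dr .
\label{tau}
\end{equation}
The Wronskian of $u_l$ and $\dot u_l$ gives
$k(\dot\delta_l-\beta\ln2kR)=-\int_0^Ru_l^2W\,dr+o(1)$ as $R\to\infty$. Taking the
finite part and summing over $l$,
\begin{equation}
\frac1\pi\,\partial_t\zsum_l\delta_l
=-\Tr_\zeta T_0+\frac\beta\pi\ln(2k)\Tr_\zeta1 .
\label{detI}
\end{equation}

In stage II the perturbation is of short range. The two-potential formula
$S_{t'}-S_t=-2\pi iP_{+,t}^*(H_{t'}-H_t)P_{-,t'}$ then gives
\[
(1+X)^{-1}\dot X=S^{-1}\dot S=-2\pi iT_0 .
\]
The derivative of $\ln\det_n(1+X)$ is $\Tr[(1+X)^{-1}(-X)^{n-1}\dot X]$, and that of
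$X^j$ is $jX^{j-1}\dot X$ plus commutators. Consequently
\begin{equation}
\frac{1}{2\pi i}\,\partial_t\ln{\det}_\zeta S=-\Tr_\zeta T_0+{\cal C},
\label{detII}
\end{equation}
where ${\cal C}$ is a finite linear combination of the quantities
$\Tr_\zeta[X^i\dot X,X^j]$. Each of them is a residue, because
\[
\Tr_\zeta[G,G']=\fp_{s=0}\,\Tr\big(G[G',\Lambda^{-s}]\big)
=-\res\big(G[G',\ln\Lambda]\big).
\]
Thus ${\cal C}$ is a finite sum of powers of $k$. It vanishes if
$2(1-\rho_0)<2-d$, since the operator under the residue then has order below
$1-d$.

The nonlocal term $\Tr_\zeta T_0$ cancels when (\ref{dotN}) and (\ref{key}) are
combined with (\ref{detI}) or (\ref{detII}). Integration over $t$ proves
(\ref{main}), with
\begin{equation}
{\cal A}=\int_{\rm I}[{\cal D}-\kappa'(0)]\,dt-\frac\beta\pi\ln(2k)\Tr_\zeta1
+\int_{\rm II}[{\cal D}-\kappa'(0)-{\cal C}]\,dt .
\label{anomaly}
\end{equation}
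Finally, let $\alpha=\gamma=0$. Stage I is then absent, and every homogeneous term
of $Y$, $T(0)$, and $X$ has a degree equal to an integer minus a nonempty sum of
exponents $\rho$. If no such sum is an integer, all the residues in
(\ref{anomaly}) vanish. This completes the proof.

\section{The anomaly in two and three dimensions}
Suppose that $H$ and $W$ are rotationally invariant. Then $\kappa(z)$ is the
coefficient of $\lambda^{-1-z}$ in the large-$\lambda$ expansion of the sum of
$\tau_l(z)$ over all states with $\Lambda=\lambda$. We already know that this
expansion exists and is meromorphic in $z$. It can therefore be identified at
large $z$ and after integration against $f'(E)$, when (\ref{tau}) becomes the
trace of $Ww^{-z}f'(H)$ in the $l$-th channel.

Let $\nu$ and $\beta_t$ be the current values of $\nu_l$ and $\beta$. The
substitution $r=\nu r'$ turns this trace into a semiclassical one, with Planck
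constant $1/\nu$. It is given by the phase-space integral up to corrections of
relative order $\nu^{-2}$ \cite{DS}. For $W=r^{-\mu}$ the phase-space integral is
\begin{align}
&\frac{1}{2\pi}\int r^{-\mu-z}
\Big(k^2-\frac{\nu^2}{r^2}-\frac{2k\beta_t}{r}\Big)_+^{-1/2}dr\nonumber\\
&\qquad\sim\frac{k^{z+\mu-2}}{4\pi}\sum_{j\geq0}\binom{2j}{j}
\Big(\frac{\beta_t}{2}\Big)^j\nu^{1-z-\mu-j}\,
{\rm B}\Big(\frac{z+\mu+j-1}{2},\frac12-j\Big),
\label{beta}
\end{align}
where ${\rm B}$ is Euler's beta function.

\subsection{Two dimensions}
Here ${\cal D}={\cal C}=0$ and $\Tr_\zeta1=1+2\zeta(0)=0$. In stage I the two
channels $l=\pm\lambda$ have $\nu=\lambda\pm t\alpha$, $\beta_t=t\beta$, and
\[
W=\pm2\alpha\nu/r^2+2k\beta/r .
\]
Contributions with opposite signs in the two channels cancel, and two terms of
(\ref{beta}) remain. The term $\mu=2$, $j=0$ is
$\pm\frac12\alpha\nu^{-z}[1+O(z)]$, and the expansion of $\nu^{-z}$ in $1/\lambda$
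contributes $-t\alpha^2z$ to $\kappa$. The term $\mu=j=1$ contributes $-t\beta^2z$,
because ${\rm B}(\frac{1+z}{2},-\frac12)=-\pi z+O(z^2)$. Hence
\begin{equation}
\kappa'(0)=-t(\alpha^2+\beta^2).
\end{equation}

In stage II all corrections to (\ref{xray}), including those from the
conjugation by $S$ in (\ref{split}), lower the order by at least one. They have
order at most $-\rho_0<-1$ at $z=0$ and do not enter the residue. Only the line
integral of $(v_2+2k\,\omega\cdot{\bf a}_2)r^{-2-z}$ is left. The magnetic part
changes sign when the line is reversed, and the integral over all lines replaces
$v_2$ by its mean. Therefore
\begin{equation}
\kappa(z)=\frac{\bar v_2}{2\pi}\,k^z\,{\rm B}\Big(\frac{1+z}{2},\frac12\Big)
=\frac{\bar v_2}{2}\Big(1+z\ln\frac k2\Big)+O(z^2).
\end{equation}
Substitution in (\ref{anomaly}) gives (\ref{an2}).

\subsection{Three dimensions}
Now $\nu=\lambda$, the multiplicity is $2\nu$, and
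$\Tr_\zeta1=2\zeta(-1,\frac12)=\frac1{12}$. In stage I the last term of
(\ref{var}) tends, as $z\to0$, to
\[
\frac19\lim_{z\to0}\int_{r>1}\frac\gamma r\,\nabla^2r^{-z}\,dx
\int\xi^2f'''(\xi^2)\,\frac{d\xi}{(2\pi)^3}
=-\frac{\gamma}{12\pi}\int_0^\infty\frac{f'(E)}{k}\,dE .
\]
Thus ${\cal D}=\beta/6\pi$. A Coulomb anomaly of this kind, linear in the charge,
was noticed in \cite{KS}.

For $\kappa$ we need the term $\mu=1$, $j=2$ of (\ref{beta}) and the quantum
correction to the term $\mu=1$, $j=0$. To the required order the latter is the
same as for a free particle. In that case the Weber-Schafheitlin integral
\cite{Wa} shows that $\tau_l$ is proportional to
\[
\frac{\Gamma(\nu+\frac{1-z}{2})}{\Gamma(\nu+\frac{1+z}{2})}
=\nu^{-z}\Big[1-\frac{z(1-z^2)}{24\nu^2}+\dots\Big].
\]
The term $j=0$ itself is $(\beta/\pi z)\,\nu^{-z}[1+z\ln2k+O(z^2)]$. Hence
\begin{equation}
\kappa(z)=-\frac{\beta}{12\pi}(1+z\ln2k)
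-\frac{t^2\beta^3}{\pi}\big[1+z(\ln2k-1)\big]+O(z^2).
\end{equation}
The first term cancels the term with $\Tr_\zeta1$ in (\ref{anomaly}).

In stage II we have $\rho_0\geq2$, so that ${\cal D}={\cal C}=0$. The operator
$T(0)$ has order $-1$, and only its two leading orders enter the residue. These
do not feel the short-range part of $H$, for three reasons:
\begin{itemize}
\item its contribution to $b_\mp$ is $O(r^{-2})$;
\item its contribution to $\Phi_\mp$ is $O(1/r)$ and occurs in (\ref{kernel})
only through $\nabla\Phi$ or $\Phi(x,\omega')-\Phi(x,\omega)$, either of which
lowers the order once more;
\item conjugation by $1+X$ changes an operator only two orders down.
\end{itemize}
The part of $W$ quadratic in the ${\bf a}_\rho$ is $O(r^{-4})$ and is also
irrelevant. So $\kappa$ is linear in ${\bf a}_\rho$ and $v_\rho$, and it can be
calculated with the central Hamiltonian at $t=0$. By rotational invariance, $W$
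may then be replaced by its average over rotations. The averaged vector
potential is radial and does not contribute, since $u_l$ is real. The terms
$\mu=3$, $j=0$ and $\mu=2$, $j=1$ of (\ref{beta}) give
\begin{equation}
\kappa(z)=\frac{k\bar v_3}{\pi}\big[1+z(\ln2k-1)\big]
-\frac{\beta\bar v_2}{\pi}(1+z\ln2k)+O(z^2).
\end{equation}
Substitution in (\ref{anomaly}) gives (\ref{an3}).

\section{The DOS of a charged flux tube}
Let $d=2$, and take the pure AB and Coulomb potentials with the phase shifts
(\ref{coul}). The integer in (\ref{main}) can be fixed in this case. In each
channel, $\dN$ for the singular Hamiltonian exceeds that for the smoothed one by
$1/\pi$ times the difference of their phase shifts, normalized by counting
nodes. This normalization is continuous in $\alpha$ and $\gamma$, so it is the one
used in (\ref{coul}) and in stage I. Therefore, exactly,
\begin{equation}
\dN(E)=\frac1\pi\zsum_l\delta_l^C+\frac{\alpha^2+\beta^2}{2}.
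\label{pure}
\end{equation}

At $\beta=0$ the channels $\pm l$ cancel for $|l|>|\alpha|$, and the sum equals
$-\frac\pi2[\alpha^2+\eta(1-\eta)]$. Thus $\dN=-\eta(1-\eta)/2$, as in
\cite{M,CGO}. The term $\alpha^2/2$ is not visible in \cite{M}, because the sums of
$|l|$ and of $|l+\alpha|$ are regularized there with two different weights.

The derivative of the sum with respect to $\beta$ is
$\sum^\zeta\operatorname{Re}\psi(\nu_l+\frac12+i\beta)$, $\psi$ being the digamma
function. The channels $\pm l$ together give $2\ln l+O(l^{-2})$. By Stirling's
formula, the regularized sum is then the limit of the sum over $|l|<M$ minus
$2(M\ln M-M)$, with $M$ a half-integer. Apply the identity
\[
\sum_{n=0}^{L-1}\psi(n+a)=(L+a-1)\psi(L+a)-(a-1)\psi(a)-L
\]
to the two series $\nu_l=\eta+n$ and $\nu_l=1-\eta+n$. With
$q=\eta-\frac12+i\beta$, the limit is found to be
\[
1-\operatorname{Re}\big\{q\,[\psi(1+q)-\psi(1-q)]\big\}
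=\operatorname{Re}(\pi q\cot\pi q).
\]
Consequently
\begin{equation}
\dN(E)=-\frac{\eta(1-\eta)}{2}+\int_0^\beta D_\eta(b)\,db,\qquad
\frac{d\dN}{dE}=-\frac{\beta}{2E}\,D_\eta(\beta),
\label{dos}
\end{equation}
where
\begin{equation}
D_\eta(b)=b+\frac{b\sinh2\pi b+(\frac12-\eta)\sin2\pi\eta}
{\cosh2\pi b+\cos2\pi\eta}.
\end{equation}
The result is periodic and even in $\alpha$. Without flux it reduces to
$D_0(b)=b(1+\tanh\pi b)$.

To find the behaviour at the threshold, let $0\leq\eta<1/2$. The other values
follow by symmetry and continuity. Expansion in powers of $e^{-2\pi b}$ gives
\begin{align*}
\int_0^\infty b\,\Big[\frac{\sinh2\pi b}{\cosh2\pi b+\cos2\pi\eta}-1\Big]db
&=\frac{\eta^2}{2}-\frac1{24},\\
\int_0^\infty\frac{\sin2\pi\eta\;db}{\cosh2\pi b+\cos2\pi\eta}&=\eta .
\end{align*}
Hence, as $E\downarrow0$,
\begin{equation}
\dN(E)=\begin{cases}
\beta^2-\frac1{24}+o(1), & \gamma>0,\\[2pt]
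\frac1{24}-\eta(1-\eta)+o(1), & \gamma<0.
\end{cases}
\label{thr}
\end{equation}
At high energies $\dN$ tends to $-\eta(1-\eta)/2$ for either sign of $\gamma$.

A repulsive charge thus removes the flux-dependent peak at $E=0$ and spreads its
weight over energies of order $\gamma^2$. With an attractive charge the flux
removes $\eta(1-\eta)$ states below the threshold, twice as many as in the neutral
case, and half of them are restored at positive energies.

Both limits can be checked independently. For $\gamma>0$ slow particles cannot
reach the tube, so that the flux has to drop out. Moreover, $\beta^2$ is the
finite part of the Thomas-Fermi integral
$(4\pi)^{-1}\int[(E-\gamma/r)_+-E]\,dx$. For $\gamma<0$ the levels are
$-\gamma^2/4N^2$ with $N=n+|l+\alpha|+\frac12$, $n\geq0$. Their counting function
oscillates about $N^2+\frac1{12}-\eta(1-\eta)$, which has the flux dependence of
(\ref{thr}). These checks would fail without the anomaly in (\ref{pure}).

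\section{Discussion of the results}
The Krein-Friedel formula was established for Coulomb and AB potentials with
arbitrary homogeneous tails of exponent $\rho>1$ and an arbitrary interior. The
zeta function was shown to give the correct DOS up to the anomaly
(\ref{anomaly}), whose main source is the interchange of the limits of large
distance and large angular momentum. The anomaly was evaluated in two and three
dimensions, and the DOS of a charged flux tube was obtained in closed form.

In three dimensions, the potential outside a bounded charge distribution has
$\bar v_2=\bar v_3=0$. The anomaly (\ref{an3}) then depends only on the total
charge. For a neutral scatterer, such as a polar molecule of fixed orientation,
it vanishes, although the dipole and quadrupole potentials are not integrable.
In two dimensions the anomaly of any finite system of flux tubes is $\alpha^2/2$,
with $\alpha$ the total flux, whatever their positions and self-adjoint
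extensions.

Potentials decaying more slowly than $1/r$, anisotropic $1/r$ terms, and
nonintegrable tails without a homogeneous expansion are not covered by the
proof. For $d\geq4$, and for noninteger exponents in $d=3$, the anomaly has been
reduced to the finite calculation (\ref{anomaly}), but it has been evaluated
only in the case where it vanishes.

\end{document}
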